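\documentclass[nofootinbib,reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\usepackage{braket}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\adj}{adj}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\su}{\mathfrak{su}}

\begin{document}

\title{Invariant subspaces of arbitrary two-qubit gate sets and their application to verification and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the invariant subspaces of every set of two-qubit gates applied to all ordered pairs of $n\geq3$ qubits. Unless the gates are diagonal in a common product basis, the operators that commute with them are spanned by global symmetries $u^{\otimes n}$ and by operators on permutation-symmetric common eigenspaces of the gates. This leaves seventeen types of decomposition, of which the controlled-phase, $CNOT$ and $SWAP^\alpha$ gates realise three. As a first application, we determine which coherent gate errors an invariant subspace test can detect. As a second, we solve the problem, left open by Childs, Leung, Man\v{c}inska and Ozols, of characterising the two-qubit Hamiltonians that are universal on $n\geq3$ qubits. For $n\geq4$, five elementary obstructions are the only ones. For $n=3$ there is exactly one more, so some Hamiltonians are universal on four qubits but not on three.
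\end{abstract}

\maketitle

\section{Introduction}

A quantum processor that is too large to simulate has to be tested against predictions that need no simulation. Invariant subspaces supply such predictions: a state prepared in a subspace that every gate preserves must remain there, however long the circuit. Yordanov, Chevalier-Drori, Ferrus, Applegate and Barnes \cite{Yordanov} proposed a verification test on this basis. They found the irreducible invariant subspaces of three gates applied to all pairs of $n$ qubits, namely $CP=\mathrm{diag}(1,1,1,-1)$, $CNOT$ and $SWAP^\alpha$. Their method identifies a finite group for each gate, and does not extend to a general gate.

Many other families have been analysed since. Moudgalya and Motrunich \cite{MM1,MM2} described symmetries, Hilbert space fragmentation and many-body scars through the commutant of a set of local operators. This commutant has been computed for a range of models \cite{Gioia,Lastres1,Lastres2}, including one whose scars are the vacuum and the $W$ state \cite{Gioia}. The groups generated by all two-qubit gates with $U(1)$ or $SU(2)$ symmetry are known \cite{Marvian,MLH}, and so are the Lie algebras generated by Pauli strings \cite{Wiersema,Kokcu,Aguilar,Smith}. These results start from a particular model, a prescribed symmetry or Pauli generators. To our knowledge, the invariant subspaces of an arbitrary two-qubit gate have not been classified.

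There is a similar gap in the theory of universality. Childs, Leung, Man\v{c}inska and Ozols \cite{CLMO,Thesis} characterised the two-qubit Hamiltonians that generate all unitaries on two qubits, and gave partial results for three. The characterisation for larger systems is listed as an open problem in Refs.~\cite{BMZ,Aaronson}. For finite sets of two-qubit gates, universality on some number of qubits implies universality on $17$ \cite{Ivanyos,KFG}, but this bound does not say which sets are universal.

In this work we determine the invariant subspaces of every set of two-qubit gates, for every $n\geq3$ (Theorem~\ref{thm:main} and Table~\ref{tab}). The answer is read off from the $4\times4$ matrices of the gates, and the generated group need not be identified. We then use it to find the exact reach of the test of Ref.~\cite{Yordanov} (Corollary~\ref{cor:test}), and to characterise the universal two-qubit Hamiltonians for all $n\geq3$ (Theorem~\ref{thm:univ}).

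Section~\ref{sec:theory} fixes the notation. Section~\ref{sec:results} presents the classification (Secs.~\ref{sec:diag} and \ref{sec:nondiag}) and its two applications (Secs.~\ref{sec:verify} and \ref{sec:univ}). We conclude in Sec.~\ref{sec:conclusion}. The longer proofs are in the appendices.

\section{Theoretical approach and notation}\label{sec:theory}

Let $V=\mathbb{C}^2$, and let $\cS$ be any set of unitaries on $V\otimes V$. For a two-qubit operator $B$, we write $B_{ij}$ for $B$ acting with its first factor on qubit $i$ and its second on qubit $j$. A subspace of $V^{\otimes n}$ is \emph{invariant} if it is preserved by $U_{ij}$ for all $U\in\cS$ and all $i\neq j$.

Following Ref.~\cite{MM1}, we work with the unital complex algebra $\cA_n$ generated by the $U_{ij}$, and with its commutant $\cC_n$. Both are closed under adjoints and under conjugation by qubit permutations, and each is the commutant of the other. The invariant subspaces are exactly the ranges of the orthogonal projectors in $\cC_n$. An $m\times m$ matrix block of $\cC_n$ corresponds to $m$ equivalent irreducible subspaces.

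The phrase ``in a suitable basis'' always refers to one orthonormal basis of $V$, used on every qubit. A change of this basis rotates the Pauli vector $\sigma=(X,Y,Z)$. We call $\cS$ \emph{diagonal} if all its gates are diagonal in a suitable basis.

We write $T$ for $SWAP$, $\ket{s}=(\ket{01}-\ket{10})/\sqrt2$ for the singlet, and $\Sym^n$ for the permutation-symmetric subspace. The orthogonal complement of $\Sym^n$ is spanned by the states in which some pair of qubits forms a singlet. A two-qubit operator has the expansion
\begin{equation}\label{eq:pauli}
B=\beta I+(v\cdot\sigma)\otimes I+I\otimes(w\cdot\sigma)+[Q],
\end{equation}
where $[Q]=\sum_{\mu\nu}Q_{\mu\nu}\sigma_\mu\otimes\sigma_\nu$. The coefficients are real if $B$ is Hermitian. The vectors $\ket{t_\mu}=(\sigma_\mu\otimes I)\ket{s}=-(I\otimes\sigma_\mu)\ket{s}$ form an orthonormal basis of $\Sym^2$. In this basis, for symmetric $Q$,
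\begin{equation}\label{eq:Q}
[Q]\big|_{\Sym^2}=(\tr Q)I-2Q,\qquad [Q]\ket{s}=-(\tr Q)\ket{s}.
\end{equation}

Two sources of invariant subspaces are evident. The first is the \emph{symmetry group}
\begin{equation}
G=\{u\in U(2): [u\otimes u,U]=0\text{ for all }U\in\cS\},
\end{equation}
whose image in $SO(3)$ we denote by $\bar G$. The second is the family of \emph{frozen spaces}
\begin{equation}
F_\chi=\{\Psi\in\Sym^n: U_{12}\Psi=\chi(U)\Psi\text{ for all }U\in\cS\},
\end{equation}
labelled by functions $\chi:\cS\to\mathbb{C}$. They are mutually orthogonal, and every $U_{ij}$ acts on $F_\chi$ as the scalar $\chi(U)$. Hence $\End(F_\chi)$, extended by zero on $F_\chi^\perp$, lies in $\cC_n$. We write $K_\chi\subseteq\Sym^2$ for the frozen spaces of two qubits.

\section{Results}\label{sec:results}

\begin{table*}
\caption{The seventeen types of gate set on $n\geq3$ qubits, in a suitable basis. An entry $m\times d$ stands for $m$ equivalent irreducible subspaces of dimension $d$; separate entries are inequivalent. Angle brackets denote spans, and $a^n=\ket{a}^{\otimes n}$. The state $W_a$ is the symmetrisation of $\ket{a^\perp}\ket{a}^{\otimes(n-1)}$. The states $a,Za$ in type 8, and $a,b$ in type 12, are neither parallel nor orthogonal. The gate $R(\psi)$ acts as $-1$ on $\psi$ and as $+1$ on $\psi^\perp$.}
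\label{tab}
\footnotesize
\renewcommand{\arraystretch}{1.35}
\begin{ruledtabular}
\begin{tabular}{rllll}
 & $\bar G$ & Non-zero frozen spaces & Irreducible invariant subspaces & Example\\ \hline
1 & $SO(3)$ & $\Sym^n$ & $(n-2k+1)\times\big[\binom nk-\binom n{k-1}\big]$ for $0\leq k\leq n/2$ & $SWAP^\alpha$, $\alpha\notin2\mathbb{Z}$\\
2 & $O(2)$ & $\langle0^n,1^n\rangle$ & $2\times\binom nk$ for $0\leq k<n/2$; if $n$ is even, also $\frac12\binom n{n/2}$; $\frac12\binom n{n/2}$ & $iSWAP$\\
3 & $SO(2)$ & $\langle0^n\rangle$, $\langle1^n\rangle$ & $\binom nk$ for $0\leq k\leq n$ & $\{SWAP,Z\otimes I\}$\\
4 & $SO(2)$ & $\langle0^n,1^n\rangle$ & $2\times1$; $\binom nk$ for $1\leq k\leq n-1$ & $e^{i\pi(X\otimes Y-Y\otimes X)/8}$\\
5 & $SO(2)$ & $\langle0^n,W_0\rangle$, $\langle1^n\rangle$ & $2\times1$; $n-1$; $\binom nk$ for $2\leq k\leq n$ & $SWAP\cdot CP$\\
6 & $\mathbb{Z}_2^2$ & none & $n$ odd: $2\times2^{n-1}$. $n$ even: $2^{n-2}$; $2^{n-2}$; $2^{n-2}$; $2^{n-2}$ & $\{X\otimes X,Z\otimes Z\}$\\
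7 & $\mathbb{Z}_2$ & none & $2^{n-1}$; $2^{n-1}$ & $\{X\otimes X,Z\otimes I\}$\\
8 & $\mathbb{Z}_2$ & $\langle a^n,(Za)^n\rangle$ & $2\times1$; $2^{n-1}-1$; $2^{n-1}-1$ & $R(2\ket{00}-\ket{11})$\\
9 & $1$ & none & $2^n$ & $\{X\otimes I,Z\otimes I\}$\\
10 & $1$ & $\langle a^n\rangle$ & $1$; $2^n-1$ & $\{CNOT,CP\}$\\
11 & $1$ & $\langle a^n,W_a\rangle$ & $2\times1$; $2^n-2$ & $R(\ket{s}+\ket{11})$\\
12 & $1$ & $\langle a^n,b^n\rangle$ & $2\times1$; $2^n-2$ & $CNOT$\\ \hline
 & \multicolumn{2}{l}{Diagonal gate sets} & Equivalent computational basis states & \\ \hline
13 & & & all & $I$\\
14 & & & each string and its complement & $Z\otimes Z$\\
15 & & & the $n+1$ strings of weight at most one & $CP$\\
16 & & & $0^n$ and $1^n$ & $R(\ket{01})$\\
17 & & & none & $Z\otimes I$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsection{Diagonal gate sets and invariant subspaces}\label{sec:diag}

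For a diagonal set, each basis state spans an invariant line, and we only have to decide which lines are equivalent. The algebra $\cA_2$ consists of the functions that are constant on the blocks of a partition of $\{00,01,10,11\}$, and this partition is invariant under exchange of the two bits. Two strings $x,y$ give equivalent lines exactly when $(x_i,x_j)$ and $(y_i,y_j)$ share a block for all $i\neq j$.

If $01$ and $10$ lie in different blocks, the exchange symmetry makes both blocks singletons. Up to relabelling $0\leftrightarrow1$, there are therefore six partitions:
\begin{itemize}
\item A single block makes all strings equivalent.
\item $\{00,11\}\{01,10\}$ determines $x$ up to complement.
\item $\{00,01,10\}\{11\}$ determines $x$ unless its Hamming weight is at most one.
\item $\{00,11\}\{01\}\{10\}$ determines $x$ unless it is constant.
\item $\{00\}\{01,10\}\{11\}$ and the partition into singletons both determine all sums $x_i+x_j$, and hence $x$ when $n\geq3$.
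\end{itemize}
These give types 13--17 of Table~\ref{tab}.

\subsection{Non-diagonal gate sets and invariant subspaces}\label{sec:nondiag}

Our main result says that, for every other gate set, symmetries and frozen spaces account for all invariant subspaces.

\begin{theorem}\label{thm:main}
Let $\cS$ be a set of two-qubit gates that is not diagonal, and let $n\geq3$. Then
\begin{equation}\label{eq:main}
\cC_n=\spn\{u^{\otimes n}:u\in G\}+\bigoplus_\chi\End(F_\chi).
\end{equation}
The decomposition of $V^{\otimes n}$ into irreducible invariant subspaces is of one of the types 1--12 of Table~\ref{tab}. The type does not depend on $n$, and every type occurs.
\end{theorem}

The proof has three steps. In Appendix~\ref{app:swap} we show that $SWAP$ is a linear combination of three-qubit circuits over any non-diagonal set. An element of $\cC_n$ therefore preserves a singlet placed on two qubits. In Appendix~\ref{app:comm} we show that it acts on the remaining qubits like a combination of global symmetries, and that what is left over is supported on the frozen spaces. In Appendix~\ref{app:table} we list the possible symmetry groups and frozen spaces.

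The condition $n\geq3$ is needed. For the example of type 8, $\cC_2$ contains operators that do not commute with $T$, so Eq.~\eqref{eq:main} fails on two qubits.

The gates of Ref.~\cite{Yordanov} are of types 15, 12 and 1. For $CNOT$, the group $\bar G$ is trivial and the only non-zero $K_\chi$ is $\spn\{\ket{00},\ket{++}\}$. Thus every line in $\spn\{\ket{0}^{\otimes n},\ket{+}^{\otimes n}\}$ is invariant, and the orthogonal complement is irreducible. The gate $SWAP^\alpha$ is extremal: every invariant subspace of a non-diagonal set is also invariant under $SWAP$. A non-diagonal set thus has at most $\lfloor(n+2)^2/4\rfloor$ irreducible summands, and cannot fragment the Hilbert space into exponentially many pieces.

\subsection{Errors detected by invariant subspace tests}\label{sec:verify}

The test of Ref.~\cite{Yordanov} prepares a state in an invariant subspace, applies gates from $\cS$, and measures whether the state has left the subspace. Suppose that the device applies a two-qubit unitary $\tilde U$ in place of an intended gate. We call $\tilde U$ \emph{undetectable} if $\tilde U_{ij}$ preserves every invariant subspace of $\cS$, so that all such tests are passed with certainty.

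\begin{corollary}\label{cor:test}
Let $\cS$ be non-diagonal and $n\geq3$. Then $\tilde U$ is undetectable if and only if it commutes with $u\otimes u$ for all $u\in G$, and acts as a scalar on $K_\chi$ whenever $F_\chi\neq0$. This condition does not depend on $n$.
\end{corollary}

\begin{proof}
The algebra $\cC_n$ is spanned by its projectors, so $\tilde U$ is undetectable exactly when $\tilde U_{ij}$ commutes with the right-hand side of Eq.~\eqref{eq:main}. A unitary commutes with $\End(F_\chi)$ exactly when it is a scalar on $F_\chi$. By the list at the start of Appendix~\ref{app:table}, whether $F_\chi$ vanishes is independent of $n\geq3$. If it does not vanish, the supports of the two-qubit marginals of its states span $K_\chi$.
\end{proof}

For example, a faulty $CNOT$ is undetectable exactly when $\ket{00}$ and $\ket{++}$ are among its eigenvectors. Two product inputs on one pair therefore expose every such fault that any invariant subspace test can expose, on any number of qubits. An unwanted $SWAP$ is undetectable for every non-diagonal set.

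\subsection{Universal two-qubit Hamiltonians}\label{sec:univ}

A set $\cH$ of two-qubit Hamiltonians is \emph{$n$-universal} if the gates $e^{itH_{ij}}$, with $H\in\cH$, $t\in\mathbb{R}$ and $i\neq j$, generate a dense subgroup of $U(2^n)$ \cite{CLMO}. Let $H^0$ denote the traceless part of $H$. Consider the following conditions, each imposed on all $H\in\cH$ at once:
\begin{enumerate}
\item[(i)] $\tr H=0$;
\item[(ii)] $H$ is a sum of single-qubit terms;
\item[(iii)] a fixed state $\ket{a}\ket{a}$ is an eigenvector of $H$;
\item[(iv)] $H$ commutes with $u\otimes u$ for a fixed non-scalar unitary $u$;
\item[(v)] in a suitable fixed basis, $H^0$ is purely imaginary.
\end{enumerate}
These obstructions to universality go back to Refs.~\cite{CLMO,Thesis}. What we add is the converse, together with a sixth obstruction that exists only on three qubits:
\begin{enumerate}
\item[(vi)] $H^0$ commutes with $SWAP$ and, in a suitable basis, anticommutes with $Z\otimes Z$.
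\end{enumerate}

\begin{theorem}\label{thm:univ}
For $n\geq4$, a set of two-qubit Hamiltonians is $n$-universal if and only if none of (i)--(v) holds. A single two-qubit Hamiltonian is $3$-universal if and only if none of (i)--(vi) holds.
\end{theorem}

The proof is in Appendix~\ref{app:univ}. Theorem~\ref{thm:main} supplies irreducibility, and the main remaining task is to decide when the gates preserve a bilinear form. On four qubits such a form must be a product of single-qubit forms, whereas on three it need not be. The threshold of four qubits is sharp: we show that
\begin{multline}\label{eq:example}
H=I+X\otimes Z+Z\otimes X\\
+(X+Y)\otimes I+I\otimes(X+Y)
\end{multline}
is $4$-universal but not $3$-universal.

\section{Conclusion}\label{sec:conclusion}

We have classified the invariant subspaces of all sets of two-qubit gates on $n\geq3$ qubits. There are five diagonal types, and twelve types governed by a symmetry group and the frozen spaces. The classification identifies the coherent errors that invariant subspace tests can detect. It also yields a closed-form criterion for the universality of a two-qubit Hamiltonian on any $n\geq3$ qubits, which with the two-qubit result of Ref.~\cite{CLMO} covers every system size.

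Our results assume that gates can be applied to every ordered pair. We have not estimated the rate at which a detectable error causes leakage. For a finite gate set we have determined the invariant subspaces but not the generated group, and a discrete analogue of Theorem~\ref{thm:univ} would also have to account for finite groups such as the Clifford group.

\appendix

\section{Proof that $SWAP$ lies in the algebra of a non-diagonal gate set}\label{app:swap}

\begin{lemma}\label{lem:swap}
If $\cS$ is not diagonal, then $T_{12}\in\cA_3$. Hence $\cA_n$ contains all qubit permutations for $n\geq3$.
\end{lemma}

This strengthens the fact that a two-qubit interaction whose copies on all pairs commute is diagonal \cite{CM,BMZ}.

\begin{proof}
We suppose that $T_{12}\notin\cA_3$ and show that $\cS$ is diagonal. Call a two-qubit operator \emph{odd} if it anticommutes with $T$. A Hermitian odd operator has the form $O_t=\ket{s}\!\bra{t}+\ket{t}\!\bra{s}$ with $t\in\Sym^2$.

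Some element of $\cC_3$ does not commute with $T_{12}$. Subtracting its conjugate by $T_{12}$, and taking Hermitian and anti-Hermitian parts, we obtain a Hermitian $M\neq0$ in $\cC_3$ that anticommutes with $T_{12}$. Expand $M$ in the basis $I,X,Y,Z$ of qubit 3. The coefficients are Hermitian odd elements of $\cC_2$, and one of them, say $O_{t'}$, is non-zero. Put
\begin{equation}
L=\cC_2\ket{s},\qquad K=L^\perp\subseteq\Sym^2 .
\end{equation}
Then $s,t'\in L$. The projector $P_L$ lies in $\cA_2$, because $L$ is invariant under $\cC_2$.

\emph{Claim: $\cA_2$ preserves $L$, and acts on it by scalars if $\dim L\geq3$.} If $\cA_2$ has no non-zero odd element, it commutes with $T$. It then acts by scalars on $s$, and so on $\cC_2\ket{s}$. Otherwise take any non-zero $O_t\in\cA_2$. From $[O_t,O_{t'}]=0$ we get $\ket{t}\!\bra{t'}=\ket{t'}\!\bra{t}$, so $t$ is parallel to $t'$. The range $\spn\{s,t'\}$ of $O_t$ is invariant under $\cC_2$, and therefore equals $L$. Moreover $\cA_2\ket{s}\subseteq L$, so $\cA_2L=\cC_2\cA_2\ket{s}\subseteq L$. This proves the claim.

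The range of $M$ is invariant under $\cA_3$ and lies in $L\otimes V$. It contains a vector $s\otimes y\neq0$, since $M$ maps $\Sym^2\otimes V$ into $s\otimes V$ and, being Hermitian and non-zero, does not vanish there. Hence $\bra{k}_{12}B_{13}\ket{s}_{12}\ket{y}_3=0$ for all $k\in K$ and $B\in\cA_2$. Writing $\ket{k}=(m\otimes I)\ket{s}$, this reads
\begin{equation}\label{eq:star}
\tr_1\!\big[(m^\dagger\otimes I)B\big]\ket{y}=0 .
\end{equation}
We use it together with $\tr_1[(m\otimes I)\ket{s}\!\bra{s}]=\frac12\adj m$, where $\adj m=(\tr m)I-m$.

If $\dim K=0$, then $\cA_2$ consists of scalars.

If $\dim K=1$, then $\cA_2=\spn\{I,\ket{k}\!\bra{k}\}$. With $B=\ket{k}\!\bra{k}$, Eq.~\eqref{eq:star} gives $\adj(m^\dagger m^\dagger m)\ket{y}=0$, so $\det m=0$. Thus $k$ is a symmetric product state $\ket{a}\ket{a}$, and $\cS$ is diagonal.

If $\dim K=2$, then $L=\spn\{s,t\}$ for a unit vector $t\in\Sym^2$. By the Takagi factorisation, $t=c\ket{00}+d\ket{11}$ with $c,d\geq0$ in a suitable basis. Then $t_z\in K$, so we may take $m=Z$ and $B=P_L$. We find
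\[
\tr_1[(Z\otimes I)P_L]=-\tfrac12Z+\mathrm{diag}(c^2,-d^2)=(c^2-\tfrac12)I,
\]
so $c=d$. Passing to the eigenbasis of $Y$, we have $L=\spn\{\ket{01},\ket{10}\}$ and $K=\spn\{\ket{00},\ket{11}\}$. Every $B\in\cA_2$ preserves both spaces. Equation~\eqref{eq:star} now says that the blocks $\bra{0}_1B\ket{1}_1$ and $\bra{1}_1B\ket{0}_1$ annihilate $y$. If $\braket{0|y}\neq0$, this gives $\bra{01}B\ket{10}=\bra{11}B\ket{00}=0$. If $\braket{1|y}\neq0$, it gives $\bra{10}B\ket{01}=\bra{00}B\ket{11}=0$. Since $\cA_2$ is closed under adjoints, it is diagonal in either case.
\end{proof}

\section{The commutant of a non-diagonal gate set}\label{app:comm}

Let $\cB$ be the algebra generated by $\cS$ and $T$. By Lemma~\ref{lem:swap}, $B_{ij}\in\cA_n$ for all $B\in\cB$ and $n\geq3$. We extract single-qubit operators from $\cB$ by contracting with a singlet, in the spirit of the gadgets of Refs.~\cite{CM,BMZ}. For Hermitian $B\in\cB$, expanded as in Eq.~\eqref{eq:pauli}, define the following operators on qubit 3:
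\begin{align}
D_1(B)&=\bra{s}_{12}B_{31}\ket{s}_{12}=\beta I+v\cdot\sigma,\\
D_2(B)&=\bra{s}_{12}B_{31}B_{32}\ket{s}_{12}\nonumber\\
&=(\beta I+v\cdot\sigma)^2-\sum_\nu\Big(w_\nu I+\sum_\mu Q_{\mu\nu}\sigma_\mu\Big)^2\nonumber\\
&=\mathrm{const}\cdot I+2(\beta v-Qw)\cdot\sigma .
\end{align}
Here we used $\bra{s}\sigma_\mu\otimes\sigma_\nu\ket{s}=-\delta_{\mu\nu}$. Let $\cD\subseteq\End(V)$ be the algebra generated by all $D_1(B)$ and $D_2(B)$.

\begin{lemma}\label{lem:D}
In a suitable basis, one of the following holds:
\begin{enumerate}
\item[(a)] $\cD=\End(V)$;
\item[(b)] $\cD$ is the diagonal algebra, and $Z\in G$;
\item[(c)] $\cB\subseteq\spn\{I,X\otimes X,Y\otimes Y,Z\otimes Z\}$.
\end{enumerate}
In particular, (a) holds if $\bar G$ is trivial.
\end{lemma}

\begin{proof}
Conjugation by $T$ preserves $\cB$, exchanges $v$ with $w$, and transposes $Q$.

Suppose that $v=w=0$ throughout $\cB$. The commutator of two operators $\sigma_\mu\otimes\sigma_\nu$ is zero or a traceless single-qubit operator. So all commutators in $\cB$ vanish. As $T\in\cB$, the real matrices $Q$ of the Hermitian elements are symmetric, and by Eq.~\eqref{eq:Q} they commute. One rotation diagonalises them all, which gives (c).

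Otherwise $\cD$ contains a non-scalar Hermitian operator. If (a) fails, $\cD$ is the diagonal algebra in a suitable basis. Then $v$, $w$ and $Qw$ are multiples of $\hat z$ for every Hermitian $B\in\cB$. So $Q\hat z\in\mathbb{R}\hat z$ whenever $w\neq0$. Since $w$ is a non-zero linear function of $B$, this extends by continuity to all Hermitian $B\in\cB$. The same holds for $Q^{\mathsf T}$. Hence every $B$ commutes with $Z\otimes Z$, which gives (b).
\end{proof}

\begin{lemma}\label{lem:frozen}
For $n\geq3$, every invariant subspace $E\subseteq\Sym^n$ lies in $\bigoplus_\chi F_\chi$.
\end{lemma}

\begin{proof}
The map $\pi(B)=B_{12}|_E$ is a $*$-representation of $\cB$ with $\pi(T)=I$. By symmetry $B_{ij}|_E=\pi(B)$ for all $i\neq j$. It suffices to show that $\pi(\cB)$ is commutative, for then $E$ is spanned by common eigenvectors of the gates.

If it is not, $\pi$ is injective on a simple summand of $\cB$ that is a $d\times d$ matrix algebra with $d\geq2$. The component of $T$ in this summand is the identity, so the summand is supported on a subspace $K\subseteq\Sym^2$. Since $\dim K\leq3$, the summand is all of $\End(K)$. The product states in $\Sym^2$ form a non-degenerate conic, which contains no projective line, so $K$ contains an entangled unit vector $t$.

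Take a unit vector $\Psi$ in the range of the non-zero projector $\pi(\ket{t}\!\bra{t})$. In the state $\Psi$, both pairs $(1,2)$ and $(1,3)$ are in the pure state $t$. The first statement makes qubit 1 uncorrelated with qubit 3, which contradicts the second.
\end{proof}

\begin{proof}[Proof of Eq.~\eqref{eq:main}]
The right-hand side lies in $\cC_n$. Conversely, let $M\in\cC_n$. By Lemma~\ref{lem:swap}, $M$ commutes with all permutations.

\emph{Case (c).} The algebra $\cB$ is diagonal in the basis $s,t_x,t_y,t_z$ and contains $\ket{s}\!\bra{s}$. It is thus given by a partition of $\{t_x,t_y,t_z\}$. If there is one block, $\bar G=SO(3)$, and Schur--Weyl duality gives $M\in\spn\{u^{\otimes n}\}$. If there are two, we may assume that $\cB$ is generated by $T$ and $Z\otimes Z$. Commuting with all $Z_iZ_j$ forces $M=M_1+X^{\otimes n}M_2$ with $M_1,M_2$ diagonal, and permutation symmetry makes both functions of the Hamming weight. So $M$ is a combination of the $u^{\otimes n}$ with $u$ diagonal or antidiagonal, and these $u$ lie in $G$. If there are three blocks, $M$ commutes with all $X_iX_j$ and $Z_iZ_j$. It is then a combination of $I,X^{\otimes n},Y^{\otimes n},Z^{\otimes n}$, and $X,Y,Z\in G$.

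\emph{Cases (a) and (b).} Let $\iota$ be the isometry $y\mapsto\ket{s}_{12}\otimes y$ from the space of qubits $3,\dots,n$, and put $M'=\iota^\dagger M\iota$. Since $M$ commutes with $\iota\iota^\dagger=(I-T_{12})/2$, we have $M\iota=\iota M'$ and $\iota^\dagger M=M'\iota^\dagger$. Hence
\begin{equation}
[M',\iota^\dagger A\iota]=0\quad\text{for all }A\in\cA_n .
\end{equation}
In particular, $M'$ commutes with $\cD$ on each remaining qubit, and with $\cB$ on each remaining pair.

We claim that $M'$ is a combination of the operators $(u^{\otimes n})'=\det(u)\,u^{\otimes(n-2)}$ with $u\in G$. In case (a), $M'$ is a scalar. In case (b), it is diagonal and permutation symmetric, so it is a function $f$ of the Hamming weight. If the gates conserve this weight, $G$ contains all diagonal unitaries, and these produce every $f$. If they do not, then, as they conserve parity, some $B\in\cB$ has $\bra{11}B\ket{00}\neq0$. This gives $f(k)=f(k+2)$ for $0\leq k\leq n-4$, so $M'$ is a combination of $I$ and $Z^{\otimes(n-2)}$. The claim follows.

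After subtracting an element of $\spn\{u^{\otimes n}:u\in G\}$, we may therefore assume $M'=0$. Then $M$ and $M^\dagger$ annihilate every state with a singlet on the pair $(1,2)$, and by symmetry on any pair. Their ranges are thus invariant subspaces of $\Sym^n$, and lie in $\bigoplus_\chi F_\chi$ by Lemma~\ref{lem:frozen}. Since $M$ commutes with each $U_{12}$, it preserves each $F_\chi$. So $M\in\bigoplus_\chi\End(F_\chi)$.
\end{proof}

\section{Irreducible invariant subspaces of non-diagonal gate sets}\label{app:table}

We have $F_\chi=\Sym^n\cap(K_\chi\otimes V^{\otimes(n-2)})$. For $n\geq3$ the possibilities are as follows.
\begin{itemize}
\item If $K_\chi=\Sym^2$, then $F_\chi=\Sym^n$. This happens exactly when $\bar G=SO(3)$.
\item If $K_\chi=\langle a^2\rangle$, then $F_\chi=\langle a^n\rangle$. If $K_\chi$ is spanned by an entangled state, then $F_\chi=0$, as in Lemma~\ref{lem:frozen}.
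\item If $\dim K_\chi=2$, the projective line $K_\chi$ is a secant or a tangent of the conic of product states. A map $g\otimes g$ with $g\in GL(V)$ takes it to $\spn\{\ket{00},\ket{11}\}$ or to $\spn\{\ket{00},t_z\}$. The first allows only constant strings, and the second only strings of weight at most one. Undoing $g$ gives $F_\chi=\langle a^n,b^n\rangle$ or $F_\chi=\langle a^n,W_a\rangle$, where $a^2$ and $b^2$ are the points of intersection with the conic.
\end{itemize}

Rotations about an axis act on two-qubit operators with weights $0,\pm1,\pm2$. So if $\bar G$ contains a rotation by an angle other than $0$ or $\pi$, it contains all rotations about the same axis. The closed subgroup $\bar G$ is therefore conjugate to one of $SO(3)$, $O(2)$, $SO(2)$, $\mathbb{Z}_2^2$, $\mathbb{Z}_2$ and $1$. The first gives type 1.

Let $\bar G$ be $SO(2)$ or $O(2)$, with axis $\hat z$. Then $\ket{00}$ and $\ket{11}$ are common eigenvectors, and each $K_\chi$ is spanned by a proper subset of $\{\ket{00},t_z,\ket{11}\}$. For $SO(2)$ this gives types 3--5, up to relabelling $0\leftrightarrow1$. For $O(2)$, the symmetry $X\otimes X$ puts $\ket{00}$ and $\ket{11}$ in the same $K_\chi$, which gives type 2.

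Let $\bar G$ be finite. If $a^2$ and $b^2$ were common eigenvectors with $a\perp b$, the gates would conserve the Hamming weight in the basis $\{a,b\}$, and $\bar G$ would be infinite. Every non-zero frozen space contains a product state, and distinct frozen spaces are orthogonal. So at most one is non-zero, and if it is $\langle a^n,b^n\rangle$ then $\braket{a|b}\neq0$. For trivial $\bar G$ this gives types 9--12.

Now let $\bar G$ be finite and non-trivial, say $Z\in G$. Then $Z$ permutes the at most two rays $a$ for which $a^n$ is frozen. It fixes none of them: if one of $\ket{00},\ket{11}$ were a common eigenvector, parity conservation would make the other one too. So a non-zero frozen space must be $\langle a^n,(Za)^n\rangle$, which gives types 7 and 8. For $\bar G=\mathbb{Z}_2^2$, all three involutions would have to exchange the same two rays, which is impossible. This leaves type 6.

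The decompositions now follow from Eq.~\eqref{eq:main}. The first term gives the usual sectors of the symmetry. These are the Schur--Weyl decomposition for $SO(3)$, the weight spaces for $SO(2)$, and the parity spaces for $\mathbb{Z}_2$. For $O(2)$, the operator $X^{\otimes n}$ identifies weight $k$ with weight $n-k$ and splits weight $n/2$ in half. For $\mathbb{Z}_2^2$, the operators $X^{\otimes n}$ and $Z^{\otimes n}$ commute for even $n$ and anticommute for odd $n$. Each $F_\chi$ is preserved by the $u^{\otimes n}$. The second term therefore splits it off as $\dim F_\chi$ equivalent lines, and changes nothing on the orthogonal complement.

The examples in Table~\ref{tab} are checked by reading $G$ and the $K_\chi$ off the eigenspaces of the gates. This completes the proof of Theorem~\ref{thm:main}.

\section{Proof of the universality criterion}\label{app:univ}

On three qubits, let $N$ be the orthogonal complement of $\Sym^3$, with projector $P_N$. It is spanned by the vectors $\ket{s}_{12}\ket{y}_3$ and $\ket{s}_{13}\ket{y}_2$.

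\subsection{The conditions are obstructions}

Under (i)--(v) respectively, all circuits have determinant one, are tensor products, preserve the line $\langle a^n\rangle$, commute with $u^{\otimes n}$, or are real up to a phase. Each property defines a proper closed subgroup of $U(2^n)$. For (vi) we need an antiunitary symmetry of three qubits.

\begin{lemma}\label{lem:hidden}
If $[H,T]=0$, there is an antiunitary $\Theta$ on $V^{\otimes3}$ that commutes with every $H_{ij}$.
\end{lemma}

\begin{proof}
Let $\psi_0=s$, and let $\psi_1,\psi_2,\psi_3$ be an orthonormal eigenbasis of $H$ in $\Sym^2$. Put $\rho_r=\tr_1\ket{\psi_r}\!\bra{\psi_r}$. Since $\rho_1+\rho_2+\rho_3=\frac32I$, the three Bloch vectors are coplanar. So there is a complex conjugation $\kappa$ on $V$ that commutes with every $\rho_r$. Define operators $E_r$ on $V$ by
\begin{equation}
\ket{s}_{13}\ket{y}_2=\sum_{r=0}^3\ket{\psi_r}_{12}\otimes E_r\ket{y} .
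\end{equation}
Then $E_r^\dagger E_r=\rho_r/2$ and $E_0=I/2$. Hence $E_r=u_r\sqrt{\rho_r/2}$ with $u_r$ unitary and $u_0=I$. Define the antiunitary $\Theta$ by
\begin{equation}
\Theta(\psi_r\otimes y)=\psi_r\otimes u_r\kappa u_r^\dagger y .
\end{equation}
It commutes with $H_{12}$ and $T_{12}$, and sends $\ket{s}_{12}\ket{y}_3$ to $\ket{s}_{12}\ket{\kappa y}_3$. Since $u_r\kappa u_r^\dagger E_r=E_r\kappa$, it also sends $\ket{s}_{13}\ket{y}_2$ to $\ket{s}_{13}\ket{\kappa y}_2$. So $\Theta$ preserves $N$ and commutes with $T_{23}$ there. It then preserves $N^\perp$, where $T_{23}$ is the identity. Thus $\Theta$ commutes with all permutations, and hence with all $H_{ij}$.
\end{proof}

Under (vi), $Z^{\otimes3}$ anticommutes with every $H^0_{ij}$. So the antiunitary $Z^{\otimes3}\Theta$ commutes with every $e^{itH^0_{ij}}$. Up to a phase, every three-qubit circuit then has a spectrum that is invariant under complex conjugation. This closed condition fails for a generic unitary, so $H$ is not $3$-universal.

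\subsection{Reduction to an antiunitary}

From now on, assume that none of (i)--(v) holds, and that either $n=4$, or $n=3$ and $\cH=\{H\}$. Let $\fg$ be the real Lie algebra generated by the $iH^0_{ij}$. If $\fg=\su(2^n)$, the Lie algebra generated by the $iH_{ij}$ contains $[\fg,\fg]=\fg$ and an element of non-zero trace, so $\cH$ is $n$-universal. Universality for larger $n$ follows, because all two-qubit gates are then available \cite[Lemma 2]{CLMO}. So we suppose that $\fg\neq\su(2^n)$, and must show that $n=3$ and that (vi) holds.

Take $\cS=\{e^{itH}:H\in\cH,\ t\in\mathbb{R}\}$. Since (iii) and (iv) fail, $\cS$ is non-diagonal and of type 9. By Theorem~\ref{thm:main}, $\fg$ acts irreducibly. It is therefore semisimple, and $V^{\otimes n}$ is a tensor product of non-trivial irreducible representations of its simple ideals. Permutations normalise $\fg$, and $\tr T_{ij}=2^{n-1}$.

We claim that the representation is self-dual. As in Ref.~\cite{Zeier}, we use the tables of irreducible representations of compact simple Lie algebras \cite{McKay}. In dimensions $2$, $4$, $8$ and $16$, the only ones that are not self-dual are the defining representations of $\su(4)$, $\su(8)$ and $\su(16)$, their duals, and the two half-spin representations of $\mathfrak{so}(10)$. If the claim fails, we are thus in one of two cases.

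\emph{A proper tensor factor.} Here $V^{\otimes n}=E\otimes E'$, the algebra $\su(E)$ is an ideal of $\fg$, and $(\dim E,\dim E')$ is $(4,2)$, $(8,2)$ or $(4,4)$. A transposition can move this ideal only in the last case, by exchanging the two factors. Its trace would then have modulus at most $4$, whereas it is $8$. So each transposition has the form $\tau\otimes\tau'$, with $\tau,\tau'$ unitary involutions.

A non-scalar involution in dimension $d$ has trace of modulus at most $d-2$. Since $(\dim E-2)(\dim E'-2)<2^{n-1}$, one of $\tau,\tau'$ is scalar. All transpositions are conjugate, so $S_n$ acts trivially on one fixed factor $E''$. For $n=4$, every multiplicity of $S_4$ in $V^{\otimes4}$ is then divisible by $\dim E''$, but these multiplicities are $5$, $3$ and $1$. For $n=3$, all the generators $iH^0_{ij}$ have the same component in $\su(E'')$. So $\fg$ acts on $E''$ through an abelian algebra, which contradicts irreducibility.

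\emph{A half-spin representation.} Here $n=4$ and $\fg\cong\mathfrak{so}(10)$. Outer automorphisms exchange the two half-spin representations, so $T_{12}$ induces an inner one. Up to a phase, $T_{12}$ is then an element of $\mathrm{Spin}(10)$ whose square is central. Its five rotation angles $\phi_k$ lie all in $\pi\mathbb{Z}$ or all in $\frac\pi2+\pi\mathbb{Z}$. The half-spin character is
\[
\tfrac12\Big(\prod_k2\cos\tfrac{\phi_k}2\pm\prod_k2i\sin\tfrac{\phi_k}2\Big).
\]
Its modulus is $0$ or $16$ in the first case, and at most $2^{5/2}$ in the second. It is never $8$, and the claim is proved.

By self-duality, an antiunitary $J$ commutes with $\fg$:
\begin{equation}
JH^0_{ij}J^{-1}=-H^0_{ij}\quad\text{for all }H\in\cH,\ i\neq j .
\end{equation}
The antiunitary $T_{ij}JT_{ij}$ has the same property. By Schur's lemma, $JT_{ij}J^{-1}$ is a multiple of $T_{ij}$, and comparing traces shows that the two are equal. So $J$ commutes with all permutations. It follows that $JB_{ij}J^{-1}=\varphi(B)_{ij}$, where $\varphi$ is an antilinear $*$-automorphism of $\cB$ with $\varphi(H^0)=-H^0$ and $\varphi(T)=T$. Moreover $J\iota=\iota J'$ for an antiunitary $J'$ on qubits $3,\dots,n$, and
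\begin{equation}\label{eq:JD}
J'D_k(B)_3J'^{-1}=D_k(\varphi(B))_3,\qquad k=1,2 .
\end{equation}

On the other hand, no antiunitary $\kappa$ on $V$ satisfies
\begin{equation}\label{eq:prod}
(\kappa\otimes\kappa)H^0(\kappa\otimes\kappa)^{-1}=-H^0\quad\text{for all }H\in\cH .
\end{equation}
Indeed, $\kappa^2$ would lie in $G$ and so be a scalar, necessarily $\pm1$. If $\kappa^2=1$, then $\kappa$ is complex conjugation in some basis, and (v) holds. If $\kappa^2=-1$, then $\kappa\sigma\kappa^{-1}=-\sigma$, so $Q=0$ and (ii) holds.

\subsection{Four qubits}

Since $\bar G$ is trivial, $\cD=\End(V)$ by Lemma~\ref{lem:D}. By Eq.~\eqref{eq:JD}, $J'$ normalises the full operator algebra of qubit 3, and so acts on it as conjugation by an antiunitary $\kappa$. As $J'$ commutes with $T_{34}$, it acts in the same way on qubit 4. Thus $J'=\kappa\otimes\kappa$ up to a phase. Now $J'H^0_{34}J'^{-1}=-H^0_{34}$ is Eq.~\eqref{eq:prod}, a contradiction. This proves the theorem for $n\geq4$.

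\subsection{Three qubits}

Here $\kappa=J'$ acts on one qubit. Choose the phase of $J$ so that $(\kappa\otimes\kappa)s=s$. Then $J$ and $\kappa^{\otimes3}$ preserve $N$ and agree on it, so $P_NJ=P_N\kappa^{\otimes3}$. The Hermitian operator
\begin{equation}
\Delta=H^0+(\kappa\otimes\kappa)H^0(\kappa\otimes\kappa)^{-1}
\end{equation}
therefore satisfies $P_N\Delta_{12}P_N=0$. It is non-zero, because Eq.~\eqref{eq:prod} fails. We use the following fact twice: if $P_N(\psi\otimes y)=0$ for all $y$, then $\psi=0$. It holds because $\psi$ must be a multiple of both $\ket{00}$ and $\ket{11}$.

Compressing $\Delta_{12}$ to a singlet on $(1,3)$ or on $(2,3)$ shows that both partial traces of $\Delta$ vanish. The fact above gives $\Delta s=0$. Hence $\Delta=[Q']$ with $Q'$ real, symmetric, traceless and non-zero. Such a matrix has rank at least two. By Eq.~\eqref{eq:Q}, in a suitable basis,
\begin{equation}\label{eq:ker}
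\ker\Delta\subseteq\spn\{s,t_z\}=\spn\{\ket{01},\ket{10}\}.
\end{equation}

For $B\in\cB$ we have $J(Bs\otimes y)=\varphi(B)s\otimes\kappa y$. Using $P_NJ=P_N\kappa^{\otimes3}$ and the same fact, we get $\varphi(B)s=(\kappa\otimes\kappa)Bs$. Therefore
\[
\Delta\,\varphi(B)s=H^0\varphi(B)s+\varphi(H^0B)s=0,
\]
so $\cB s\subseteq\ker\Delta$. If $\cB s$ were two-dimensional, $H$ would preserve $\spn\{\ket{01},\ket{10}\}$ by Eq.~\eqref{eq:ker}, and (iv) would hold with $u=Z$. So $s$ is an eigenvector of $H$, that is, $[H,T]=0$.

In the expansion \eqref{eq:pauli} of $H^0$ we thus have $w=v$ and $Q=Q^{\mathsf T}$. Conjugation by an antiunitary preserves real traces. Applied to $H^0_{12}T_{12}$ and $(H^0_{12})^3$, which change sign under $J$, this gives $\tr Q=0$ and then
\begin{equation}
0=\tr(H^0)^3=24\,(v\cdot Qv-\det Q).
\end{equation}
Next, $D_1(H^0)=v\cdot\sigma$ and $D_1((H^0)^2)=\mathrm{const}\cdot I+2(Qv)\cdot\sigma$. By Eq.~\eqref{eq:JD}, conjugation by $\kappa$ negates the first and fixes the second. The trace of their product therefore vanishes, so $v\cdot Qv=0$. Hence $\det Q=0$.

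The eigenvalues of $Q$ are thus $\lambda,0,-\lambda$, with $\lambda\neq0$ because (ii) fails. In a suitable basis $[Q]=\lambda(X\otimes Z+Z\otimes X)$, and $v\cdot Qv=2\lambda v_xv_z=0$. If $v_z=0$, then $H^0$ anticommutes with $Z\otimes Z$. If $v_x=0$, it anticommutes with $X\otimes X$. In both cases (vi) holds, which completes the proof of Theorem~\ref{thm:univ}.

\subsection{The example}

The Hamiltonian \eqref{eq:example} satisfies (vi), and neither (i) nor (ii). It has $v=(1,1,0)$ and $Qv=(0,0,1)$. A rotation in $\bar G$ fixes both vectors, so (iv) fails.

Under (v), let $e$ be the direction of the imaginary Pauli matrix. Then $v$ is parallel to $e$, and $Q=ex^{\mathsf T}+xe^{\mathsf T}$ with $0\neq x\perp e$. So $v$ lies in the range of $Q$. That range is the $xz$ plane, so (v) fails.

Finally, suppose that $\ket{a}\ket{a}$ is an eigenvector of $H^0$ with eigenvalue $\mu$. If $\mu\neq0$, then $\ket{Za}\ket{Za}$ is an orthogonal eigenvector, with eigenvalue $-\mu$. So $H$ conserves the Hamming weight in the basis $\{a,Za\}$, although (iv) fails. Hence $\mu=0$. But $H^0\ket{00}=\sqrt2(2+i)\,t_z$ and $H^0\ket{11}=-\sqrt2\,i\,t_z$, so the kernel of $H^0$ in $\Sym^2$ is spanned by the entangled state $i\ket{00}+(2+i)\ket{11}$. Thus (iii) fails as well. By Theorem~\ref{thm:univ}, $H$ is $4$-universal but not $3$-universal.

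\begin{thebibliography}{99}
\bibitem{Yordanov} Y.~S. Yordanov, J.~Chevalier-Drori, T.~Ferrus, M.~Applegate and C.~H.~W. Barnes, \emph{Invariant subspaces of two-qubit quantum gates and their application in the verification of quantum computers}, arXiv:2009.03642.
\bibitem{MM1} S.~Moudgalya and O.~I. Motrunich, \emph{Hilbert space fragmentation and commutant algebras}, arXiv:2108.10324.
\bibitem{MM2} S.~Moudgalya and O.~I. Motrunich, \emph{Exhaustive characterization of quantum many-body scars using commutant algebras}, arXiv:2209.03377.
\bibitem{Gioia} L.~Gioia, S.~Moudgalya and O.~I. Motrunich, \emph{Distinct types of parent Hamiltonians for quantum states: insights from the $W$ state as a quantum many-body scar}, arXiv:2510.24713.
\bibitem{Lastres1} M.~Lastres and S.~Moudgalya, \emph{Geometry of free fermion commutants}, arXiv:2604.05031.
\bibitem{Lastres2} M.~Lastres and S.~Moudgalya, \emph{Geometry of noisy quantum many-body dynamics with continuous symmetries: entanglement and correlations}, arXiv:2608.11297.
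\bibitem{Marvian} I.~Marvian, \emph{Restrictions on realizable unitary operations imposed by symmetry and locality}, Nat. Phys. \textbf{18}, 283 (2022).
\bibitem{MLH} I.~Marvian, H.~Liu and A.~Hulse, \emph{Rotationally invariant circuits: universality with the exchange interaction and two ancilla qubits}, Phys. Rev. Lett. \textbf{132}, 130201 (2024).
\bibitem{Wiersema} R.~Wiersema, E.~K\"okc\"u, A.~F. Kemper and B.~N. Bakalov, \emph{Classification of dynamical Lie algebras for translation-invariant 2-local spin systems in one dimension}, arXiv:2309.05690.
\bibitem{Kokcu} E.~K\"okc\"u, R.~Wiersema, A.~F. Kemper and B.~N. Bakalov, \emph{Classification of dynamical Lie algebras generated by spin interactions on undirected graphs}, arXiv:2409.19797.
\bibitem{Aguilar} G.~Aguilar, S.~Cichy, J.~Eisert and L.~Bittel, \emph{Full classification of Pauli Lie algebras}, arXiv:2408.00081.
\bibitem{Smith} I.~D. Smith, H.~J. Briegel and H.~Poulsen Nautrup, \emph{Necessary and sufficient conditions for universal gates with Pauli strings and beyond}, arXiv:2606.12096.
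\bibitem{CLMO} A.~M. Childs, D.~Leung, L.~Man\v{c}inska and M.~Ozols, \emph{Characterization of universal two-qubit Hamiltonians}, Quantum Inf. Comput. \textbf{11}, 19 (2011), arXiv:1004.1645.
\bibitem{Thesis} L.~Man\v{c}inska, \emph{Characterization of non-universal two-qubit Hamiltonians}, Master's thesis, University of Waterloo (2009).
\bibitem{BMZ} A.~Bouland, L.~Man\v{c}inska and X.~Zhang, \emph{Complexity classification of two-qubit commuting Hamiltonians}, arXiv:1602.04145.
\bibitem{Aaronson} S.~Aaronson, \emph{The complexity of quantum states and transformations: from quantum money to black holes}, arXiv:1607.05256, Sec.~10.3.2.
\bibitem{Ivanyos} G.~Ivanyos, \emph{Deciding universality of quantum gates}, J. Algebra \textbf{310}, 49 (2007).
\bibitem{KFG} C.~Karamchedu, M.~Fox and D.~Gottesman, \emph{Bounds on eventually universal quantum gate sets}, arXiv:2510.09931.
\bibitem{CM} T.~Cubitt and A.~Montanaro, \emph{Complexity classification of local Hamiltonian problems}, arXiv:1311.3161.
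\bibitem{Zeier} R.~Zeier and T.~Schulte-Herbr\"uggen, \emph{Symmetry principles in quantum systems theory}, J. Math. Phys. \textbf{52}, 113510 (2011).
\bibitem{McKay} W.~G. McKay and J.~Patera, \emph{Tables of Dimensions, Indices, and Branching Rules for Representations of Simple Lie Algebras} (Dekker, New York, 1981).
\end{thebibliography}

\end{document}
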